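\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\VV}{\mathcal V}
\newcommand{\PP}{\mathcal P}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\osc}{\operatorname{osc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{center}
{\LARGE\bf Unitary twists and K\"ahler structures\\[2mm]
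on degenerate twistor deformations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\pi\colon M\to B$ be a proper Lagrangian fibration on a K\"ahler holomorphically symplectic variety. For $M$ compact and smooth, Soldatenkov and Verbitsky proved that its degenerate twistor deformations are K\"ahler. We show that a compact, possibly singular $M$ has one K\"ahler metric such that all these deformations arise by regluing $M$ along holomorphic isometries. In the smooth case they therefore carry hyperk\"ahler metrics of uniformly bounded geometry. Then we remove compactness. A degenerate twistor family of a quasi-projective fibration consists of K\"ahler spaces if and only if its classes satisfy a cohomological condition, which we call unitarity. For an arbitrary fibration the same criterion holds over relatively compact subsets of $B$. The family defined by the special K\"ahler form is always unitary, but we construct a non-compact K\"ahler $M$ for which every other member of this family is non-K\"ahler.
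\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Degenerate twistor deformations and local isometries}

Let $(M,\Omega)$ be a holomorphically symplectic manifold of dimension $2n$, $\pi\colon M\to B$ a proper Lagrangian fibration, and $\eta$ a closed form of type $(2,0)+(1,1)$ on $B$. For each $t\in\C$ there is a unique complex structure $I_t$ making $\Omega+t\pi^*\eta$ holomorphically symplectic. The manifolds $(M,I_t)$ are the {\bf degenerate twistor deformations} of $M$, introduced in \cite{Ve}. The main theorem of Soldatenkov and Verbitsky \cite{SV} says that they are K\"ahler when $M$ is compact and K\"ahler.

These deformations can also be described by regluing \cite{AR,Ab}. Sections of the sheaf $\VV=\Omega_B^{[1]}$ of reflexive 1-forms act on $M$ as vertical vector fields. Exponentiating a cocycle, one associates a complex space $M_\xi\to B$ with each $\xi\in H^1(B,\VV)$, and $(M,I_t)\cong M_{t[\eta]}$. This description makes sense for singular $M$ as well. Our first result is that the regluing can be done by isometries of a metric which does not depend on $\xi$.

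\begin{theorem}\label{intro_compact}
Let $\pi\colon M\to B$ be a Lagrangian fibration on a compact K\"ahler symplectic variety. There are a K\"ahler form $\omega_0$ on $M$ and a finite open cover $\{V_i\}$ of $B$ such that every $M_\xi$ is glued from the sets $\pi^{-1}(V_i)$ by holomorphic isometries of $\omega_0$. In particular, all $M_\xi$ are K\"ahler. If $M$ is smooth, they carry hyperk\"ahler metrics of the same volume, with diameter and curvature bounded independently of $\xi$.
\end{theorem}
\begin{proof} Theorem \ref{thm_compact}. \end{proof}

\subsection{Non-compact Lagrangian fibrations}

Let $\Gamma\subset\VV$ be the sheaf of vector fields whose time one flow is the identity, and let $\Lambda\subset\VV$ be its real span. We call $\xi$ {\bf unitary} if it comes from $H^1(B,\Lambda)$. The gluing maps of $M_\xi$ then lie locally in compact tori, as for a unitary flat line bundle. If $M$ is compact, every class is unitary (Proposition \ref{prop_compact}). In general, unitarity is the condition which replaces compactness.

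\begin{theorem}\label{intro_criterion}
Let $\pi\colon M\to B$ be a Lagrangian fibration on a K\"ahler symplectic variety, not necessarily compact, and let $\xi\in H^1(B,\VV)$.
\begin{enumerate}
\item The spaces $M_{t\xi}$, $t\in\R$, are all K\"ahler over every relatively compact open subset of $B$ if and only if $\xi$ is unitary on every such subset.
\item If $\pi$ is a morphism of quasi-projective varieties, the spaces $M_{t\xi}$, $t\in\R$, are all K\"ahler if and only if $\xi$ is unitary.
\end{enumerate}
\end{theorem}
\begin{proof} Theorem \ref{thm_criterion}. \end{proof}

Suppose that $M$ and $B$ are smooth, and let $\omega$ be a K\"ahler form on $M$. The {\bf special K\"ahler current}
\[
\kappa=\pi_*(\omega^{n-1}\wedge\Omega\wedge\bar\Omega)
\]
extends a multiple of the special K\"ahler form \cite{Fr} across the discriminant. For a compact hyperk\"ahler manifold of maximal holonomy, $M_{t[\kappa]}$ is the family studied in \cite{SV}. We prove that $t[\kappa]$ is unitary for all $t\in\C$, whether or not $M$ is compact (Proposition \ref{prop_special}). So for this family the theorem of \cite{SV} holds for all quasi-projective fibrations, and over relatively compact subsets for all fibrations. One would like to drop both restrictions, but this is impossible.

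\begin{theorem}
There is a Lagrangian fibration on a non-compact K\"ahler manifold $M$ of dimension $6$, with smooth base, such that $M_{t[\kappa]}$ is non-K\"ahler for every $t\ne0$.
\end{theorem}
\begin{proof} Theorem \ref{thm_counter}. \end{proof}

\subsection{Earlier work and local torus actions}

The proof in \cite{SV} produces a taming symplectic form by the Hahn--Banach theorem and then applies the global Torelli theorem. Abasheva \cite{Ab} showed that a Tate--Shafarevich twist of a compact irreducible hyperk\"ahler manifold is K\"ahler as soon as some multiple of it is a degenerate twistor deformation; see Remark \ref{rem_torsion}. Deformations of Lagrangian fibrations on singular primitive symplectic varieties are studied in \cite{OR}. Recent preprints prove that smooth limits of hyperk\"ahler manifolds are of Fujiki class C \cite{LiM,LS}, and that compact Hermitian symplectic manifolds are K\"ahler \cite{CZ}. These results concern compact spaces and do not give locally isometric metrics along the family. Our proofs do not use them.

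For torus fibrations without singular fibers, K\"ahler criteria go back to Blanchard \cite{Bl}; see \cite{Cl,LiC}, and \cite{Lin} for a bimeromorphic criterion for elliptic fibrations. Without singular fibers one can average a K\"ahler form over the fibers. Near a singular fiber only a smaller torus acts (for group actions near such fibers, see \cite{dCKS}). These tori are similar to an F-structure of Cheeger and Gromov \cite{CG}, who constructed invariant Riemannian metrics for such structures. Section \ref{sec_invariant} gives a K\"ahler version of their construction. Section \ref{sec_periods} detects unitary classes by integration along the fibers. Section \ref{sec_qp} controls the averaged forms at infinity in the algebraic case, using Tate's argument for canonical heights and the gluing of potentials familiar from \cite{DP,CT}.

\section{Preliminaries}

\subsection{Lagrangian fibrations}

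A {\bf symplectic variety} is a connected normal complex space $M$ with a holomorphic symplectic form $\Omega$ on $M_{\rm reg}$ which extends holomorphically to a resolution. Put $\dim M=2n$.

\begin{definition}
A {\bf Lagrangian fibration} is a proper holomorphic surjection $\pi\colon M\to B$ onto a normal space, with connected fibers of pure dimension $n$, such that over a dense Zariski open set $B^\circ\subset B_{\rm reg}$ the space $M$ is smooth and $\pi$ is a submersion with Lagrangian fibers.
\end{definition}

For K\"ahler manifolds equidimensionality is automatic \cite{Ma}. The fibers $F$ over $B^\circ$ are complex tori. We write $M_U=\pi^{-1}(U)$ and $M_b=\pi^{-1}(b)$. Fix a projective resolution $\mu\colon\tilde M\to M$ which is an isomorphism over $M_{\rm reg}$, and put $f=\pi\circ\mu$. Forms on $M$ are pulled back to $\tilde M$ without change of notation.

A {\bf form with local potentials} is given locally as $dd^c\phi$, where the smooth functions $\phi$ are defined up to real parts of holomorphic functions. It is {\bf K\"ahler} if the $\phi$ extend to smooth strictly plurisubharmonic functions in local embeddings. Throughout the paper $M$ has a K\"ahler form $\omega$, normalized by $\int_F\omega^n=1$. The base is then K\"ahler too, by Varouchas's theorem on normal images of K\"ahler spaces under proper equidimensional maps \cite{Va}. We fix a K\"ahler form $\omega_B$ on it.

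\begin{theorem}\label{thm_tf}
The sheaf $R^1\pi_*\OO_M$ is torsion free.
\end{theorem}
\begin{proof}
Higher direct images of the canonical sheaf of a connected K\"ahler manifold under a proper surjection are torsion free \cite{Ta}. This applies to $f$ locally over $B$. We have $\mu_*K_{\tilde M}=\OO_M\cdot\Omega^n$, and $R^q\mu_*K_{\tilde M}=0$ for $q>0$ by Grauert--Riemenschneider vanishing. Hence $R^1\pi_*\OO_M=R^1f_*K_{\tilde M}$.
\end{proof}

\subsection{Tate--Shafarevich twists}

Let $\VV(U)$ be the space of holomorphic 1-forms on $U_{\rm reg}$; the sheaf $\VV$ is coherent. For $v\in\VV(U)$, the vector field $\Omega$-dual to $\pi^*v$ is defined outside codimension two, so it extends to $M_U$. We denote it by the same letter: $\iota_v\Omega=\pi^*v$. These fields are tangent to the fibers and commute, since they are translations on the smooth fibers. We write $\exp(sv)$, $s\in\R$, for the flow of $v+\bar v$.

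Put $\Gamma=\ker(\exp)\subset\VV$, and let $\Lambda\subset\VV$ be the subsheaf of real vector spaces spanned by $\Gamma$. On $B^\circ$, $\Gamma$ is the local system $H_1(F,\Z)$. Every stalk of $\Gamma$ embeds in the lattice of a nearby smooth fiber, and $\Lambda=\Gamma\otimes\R$. Since $\exp(v)^*\Omega=\Omega+\pi^*dv$, sections of $\Lambda$ are closed forms and their flows preserve $\Omega$.

\begin{definition}
The {\bf twist} $M^\tau$ by a class $\tau\in H^1(B,\VV/\Gamma)$ is obtained by gluing $M_{U_j}$ to $M_{U_i}$ along a cocycle $\tau_{ij}$ representing $\tau$. For $\xi\in H^1(B,\VV)$ we put $M_\xi=M^{\exp\xi}$. Let $\bar\tau$ and $\bar\xi$ denote the images in the real vector space $H^1(B,\VV/\Lambda)$. A class is {\bf unitary} if this image is zero. Equivalently, $\tau$ comes from $H^1(B,\Lambda/\Gamma)$, respectively $\xi$ comes from $H^1(B,\Lambda)$.
\end{definition}

We recall from \cite{AR} why $(M,I_t)$ is a twist. Let $M$ be smooth, and write $\eta=da_i$ on $U_i$ with $a_i$ smooth of type $(1,0)$. This is always possible when $B$ is smooth. For singular $B$ we assume it; it holds for the Fubini--Study form used in \cite{SV}. Let $\Phi_i$ be the time one flow of the real vertical vector field whose contraction with $\Omega$ is $t\pi^*a_i$. By Cartan's formula $\Phi_i^*\Omega=\Omega+t\pi^*\eta$. Hence the $\Phi_i$ are holomorphic charts for $I_t$, with transition maps $\exp(t(a_i-a_j))$. Thus $(M,I_t)\cong M_{t[\eta]}$, where $[\eta]$ is the class of the cocycle $a_i-a_j$.

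\subsection{Relative K\"ahler forms}

\begin{definition}
A form $\alpha$ with local potentials, on $M$ or on a twist, is {\bf relative K\"ahler} if over each relatively compact open subset of $B$ the form $\alpha+C\pi^*\omega_B$ is K\"ahler for large $C$.
\end{definition}

\begin{remark}\label{rem_convex}
Embed $M$ locally in $\C^N\times\C^m$ so that $\pi$ is induced by the second projection. The condition says that the potentials of $\alpha$ have smooth extensions which are strictly plurisubharmonic along $\C^N$. Therefore, if $\alpha$ and $\alpha+dd^c\rho$ are relative K\"ahler, so is $\alpha+dd^c(\chi\rho)$ for any smooth $\chi\colon B\to[0,1]$. Averaging over a compact torus acting holomorphically along the fibers preserves both K\"ahler and relative K\"ahler forms.
\end{remark}

\section{Invariant K\"ahler forms}\label{sec_invariant}

\begin{lemma}\label{lem_circle}
Let $U\subset B$ be Stein, $\gamma\in\Gamma(U)$, and $g_s=\exp(s\gamma)$. For any form $\alpha$ with local potentials on $M_U$ there is a smooth function $\rho$ on $M_U$ with
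\[
\int_0^1g_s^*\alpha\,ds=\alpha+dd^c\rho .
\]
\end{lemma}
\begin{proof}
Differentiation along $\gamma$ is an $\OO_U$-linear endomorphism of $R^1\pi_*\OO_M|_U$. It vanishes over $B^\circ$, because translations act trivially on $H^1(F,\OO_F)$. By Theorem \ref{thm_tf} it vanishes everywhere. As $U$ is Stein, $\gamma$ acts by zero on $H^1(M_U,\OO)$.

Let $\phi_a$ be local potentials of $\alpha$, and put $X=\gamma+\bar\gamma$. The functions $\gamma\phi_a-\gamma\phi_b$ form a holomorphic cocycle. Hence $X\gamma\phi_a-X\gamma\phi_b=h_a-h_b$ for some holomorphic $h_a$. So
\[
u=2\Re(X\gamma\phi_a-h_a)=X^2\phi_a-2\Re h_a
\]
is a global function, and $L_X^2\alpha=dd^cu$. Two integrations by parts, together with $g_1={\rm id}$, give
\[
\int_0^1g_s^*\alpha\,ds-\alpha=-\frac12\int_0^1s(1-s)\,g_s^*L_X^2\alpha\,ds .
\]
We take $\rho=-\frac12\int_0^1s(1-s)g_s^*u\,ds$.
\end{proof}

\begin{proposition}\label{prop_invariant}
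Let $\{C_a\}$ be a locally finite family of compact subsets of $B$, and let $\lambda_a$ be a section of $\Lambda$ near $C_a$. There is a relative K\"ahler form $\omega+dd^c\rho$ on $M$ which, for every $a$, is invariant under the flow of $\lambda_a$ over a neighborhood of $C_a$.
\end{proposition}
\begin{proof}
Subdivide the $C_a$ and write each $\lambda_a$ as a real combination of sections of $\Gamma$. This reduces us to the case $\lambda_a\in\Gamma(U_a)$, where the $U_a\supset C_a$, $a=1,2,\dots$, form a locally finite family of Stein open sets. Choose smooth $\chi_a\colon B\to[0,1]$ with compact support in $U_a$, equal to $1$ on a neighborhood $W_a$ of $C_a$. Define
\[
\alpha_0=\omega,\qquad \alpha_a=\alpha_{a-1}+dd^c(\chi_a\rho_a),
\]
where $\rho_a$ is given by Lemma \ref{lem_circle} for $\alpha_{a-1}$ and $\lambda_a$. By Remark \ref{rem_convex}, $\alpha_a$ is relative K\"ahler. It is $\lambda_a$-invariant over $W_a$.

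Let us check that this step preserves the invariance obtained earlier. Suppose that $\alpha_{a-1}$ is $\lambda_b$-invariant over $W_b$. The two circle actions commute, so $dd^c\rho_a$ is $\lambda_b$-invariant over $W_b\cap U_a$. Thus $(\lambda_b+\bar\lambda_b)\rho_a$ is pluriharmonic there, and hence constant on each fiber. Its integral over any orbit of the circle generated by $\lambda_b$ is zero, so it vanishes. Therefore $\chi_a\rho_a$ is $\lambda_b$-invariant over $W_b$.

The locally finite sum $\rho=\sum\chi_a\rho_a$ has the required properties.
\end{proof}

\section{Unitary classes}\label{sec_periods}

\subsection{Integration along the fibers}

For a smooth $(2n-1)$-form $c$ on $f^{-1}(U)$, define a current of degree one on $U_{\rm reg}$ by
\[
P(c)=-f_*(c\wedge\Omega).
\]

\begin{lemma}\label{lem_P}
The operator $P$ has the following properties.
\begin{enumerate}
\item $P(c)$ has type $(1,0)$, and $\bar\partial P(c)=-f_*((dc)^{n-1,n+1}\wedge\Omega)$. In particular, $P(c)\in\VV(U)$ if $(dc)^{n-1,n+1}=0$.
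\item If $v\in\VV(U)$ and $\Psi$ is a smooth $2n$-form on $M_U$ with integral $1$ on the smooth fibers, then $P(\iota_v\Psi)=P(\iota_{v+\bar v}\Psi)=v$.
\item If $c$ is real and closed, then $P(c)\in\Lambda(U)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The general fiber is Lagrangian, so
\begin{equation}\label{eq_lagr}
\Omega\wedge f^*\beta=0\quad\text{for every $(n,0)$-form $\beta$ on $U_{\rm reg}$.}
\end{equation}
Thus $P(c)$ vanishes on test forms of type $(n,n-1)$. Since $f_*$ commutes with $d$, this gives (1).

For a vertical field $X$ we have $f_*\iota_X(\Psi\wedge\Omega)=0$. Hence $P(\iota_X\Psi)=f_*(\Psi\wedge\iota_X\Omega)$, which gives (2).

By \eqref{eq_lagr}, $P(de)=-df_*(e\wedge\Omega)=0$. So in (3) only the class of $c$ matters. The statement is local on $B$, and the stalks of $R^{2n-1}f_*\R$ are spanned by integral classes. It is therefore enough to show that $\exp P(c)={\rm id}$ when $[c]$ is integral, and this can be checked over a small ball $U\subset B^\circ$. Let $\Psi$ be the average of $\omega^n$ over the torus $\Lambda(U)/\Gamma(U)$. For $\gamma\in\Gamma(U)$ the form $\iota_{\gamma+\bar\gamma}\Psi$ is closed, and on a fiber it is Poincar\'e dual to $\pm\gamma$. Hence $c$ is cohomologous to one of these forms, and $P(c)=\gamma$ by (2).
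\end{proof}

The stalk $(R^{2n}\pi_*\R)_b=H^{2n}(M_b,\R)$ is the space of functions on the set of irreducible components of $M_b$. Thus a class of degree $2n$ which integrates to zero over these components vanishes over a neighborhood of $b$.

\begin{proposition}\label{prop_special}
If $M$ and $B$ are smooth, the class $t[\kappa]$ is unitary for all $t\in\C$.
\end{proposition}
\begin{proof}
The real closed form $\Theta=\omega^{n-1}\wedge(t\bar\Omega+\bar t\Omega)$ has no $(n,n)$-part, so it integrates to zero over all components of the fibers. Hence $\Theta=dc_i$, with $c_i$ real, over the sets of an open cover of $B$. By Lemma \ref{lem_P}, $\bar\partial P(c_i)=-t\kappa$. The Dolbeault class of $t\kappa$ is therefore represented, up to sign, by the cocycle $P(c_i-c_j)$, which takes values in $\Lambda$.
\end{proof}

\begin{proposition}\label{prop_compact}
If $M$ is compact, every $\xi\in H^1(B,\VV)$ is unitary.
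\end{proposition}
\begin{proof}
Represent $\xi$ by a cocycle $\xi_{ij}$. The $(0,1)$-forms $\iota_{\xi_{ij}}\omega$ are $\bar\partial$-closed. Using a partition of unity, write $\iota_{\xi_{ij}}\omega=b_j-b_i$ with $b_i$ smooth on $f^{-1}(U_i)$. The forms $\bar\partial b_i$ define a global $\bar\partial$-closed $(0,2)$-form on the compact K\"ahler manifold $\tilde M$. After subtracting a global form from all $b_i$, we have $\bar\partial b_i=\bar\sigma$ for a closed holomorphic 2-form $\sigma$.

The singularities of $M$ are rational. Hence $\mu^*\colon H^2(M)\to H^2(\tilde M)$ is an embedding of pure Hodge structures which is bijective on $H^{2,0}$ \cite[Section 2]{BL}. So $[\sigma+\bar\sigma]=\mu^*\theta$ for a real class $\theta$ of type $(2,0)+(0,2)$. The class $[\omega]^{n-1}\theta$ integrates to zero over every $n$-dimensional subvariety of $M$, by a comparison of types on a resolution of that subvariety. After refining the cover, we find real forms $c_i$ on $f^{-1}(U_i)$ with
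\[
dc_i=n\,\omega^{n-1}\wedge(\sigma+\bar\sigma).
\]
By Lemma \ref{lem_P}(1), $h_i=P(n\,\omega^{n-1}\wedge b_i-c_i)$ belongs to $\VV(U_i)$. By parts (2) and (3),
\[
h_j-h_i=\xi_{ij}-P(c_j-c_i),\qquad P(c_j-c_i)\in\Lambda(U_i\cap U_j).
\]
Thus $\xi_{ij}$ is cohomologous to a cocycle with values in $\Lambda$.
\end{proof}

\subsection{Volumes of the components of the fibers}

Let $\PP$ be the sheaf on $B$ of $(n,n)$-forms on $M$ which, locally over $B$, are real linear combinations of $n$-th powers of relative K\"ahler forms. Integration over the components of the fibers defines a map $\PP\to R^{2n}\pi_*\R$. Denote its kernel by $\PP_0$.

Locally over $B$, a section of $\PP_0$ equals $dc$ for a real form $c$ on $\tilde M$. By Lemma \ref{lem_P}, the rule $dc\mapsto P(c)$ is a well-defined $\R$-linear map $\PP_0\to\VV/\Lambda$. Composing with the connecting homomorphism, we obtain a linear map
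\[
\delta\colon H^0(B,\PP/\PP_0)\to H^1(B,\PP_0)\to H^1(B,\VV/\Lambda).
\]

Let $\alpha$ be a relative K\"ahler form on a twist $M^\tau$. It is given by forms $\alpha_i$ on $M_{U_i}$ with $\alpha_j=\tau_{ij}^*\alpha_i$. Flows preserve the components of the fibers and their volumes. So the $\alpha_i^n$ define a global section $\vol(\alpha)$ of $\PP/\PP_0\subset R^{2n}\pi_*\R$, which records these volumes.

\begin{lemma}\label{lem_delta}
If $\int_F\alpha^n=1$, then $\delta(\vol\alpha)=\bar\tau$.
\end{lemma}
\begin{proof}
Locally $\tau_{ij}=\exp v$. Then $\alpha_j^n-\alpha_i^n=dc$ with $c=\int_0^1\iota_{v+\bar v}\exp(sv)^*\alpha_i^n\,ds$, and $P(c)=v$ by Lemma \ref{lem_P}(2).
\end{proof}

\begin{theorem}\label{thm_unitary}
For $\tau\in H^1(B,\VV/\Gamma)$ the following are equivalent:
\begin{enumerate}
\item $\tau$ is unitary;
\item some cocycle representing $\tau$ preserves a relative K\"ahler form $\omega+dd^c\rho$;
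\item $M^\tau$ has a relative K\"ahler form $\alpha$ with $\vol(\alpha)=\vol(\omega)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1). Represent $\tau$ by a cocycle with values in $\Lambda/\Gamma$ on a locally finite cover $\{U_i\}$, and choose an open cover by sets $V_i\Subset U_i$. Each $\bar V_i\cap\bar V_j$ is a finite union of compact sets near which $\tau_{ij}$ lifts to $\Lambda$. Proposition \ref{prop_invariant} gives (2) for the cover $\{V_i\}$. An invariant form descends to $M^\tau$, so (2) implies (3). Finally, assume (3) and apply Lemma \ref{lem_delta} to $M^\tau$ and to $M$. We get $\bar\tau=\delta(\vol\alpha)=\delta(\vol\omega)=0$.
\end{proof}

If all fibers are irreducible, the condition on volumes in (3) is achieved by rescaling $\alpha$. For reducible fibers we do not claim that a single K\"ahler twist must be unitary.

\section{Quasi-projective fibrations}\label{sec_qp}

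In this section $\pi$ is a morphism of quasi-projective varieties. Extend it to a morphism of projective varieties $\bar M\to\bar B$. Unitarity does not depend on the K\"ahler form, so we may take $\omega$ and $\omega_B$ to be multiples of Fubini--Study forms on $\bar M$ and $\bar B$.

\begin{theorem}\label{thm_qp}
Every unitary twist $M^\tau$ of a quasi-projective Lagrangian fibration is K\"ahler.
\end{theorem}

The cut-off functions of Section \ref{sec_invariant} give no control at infinity. We shall instead average $\omega$ near each stratum of $B$, show that the resulting potentials grow logarithmically, and glue them by taking a maximum.

\subsection{Growth of the averaged potentials}

Over $B^\circ$, let $\rho$ be the function such that on each fiber $\omega+dd^c\rho$ is translation invariant and $\rho$ has zero mean for the Haar measure.

\begin{lemma}\label{lem_tate}
There is a dense Zariski open $S\subset B^\circ$ such that $|\rho|\le C(1+|\log{\rm dist}(b,\bar B\setminus S)|)$ on $M_b$ for all $b\in S$.
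\end{lemma}
\begin{proof}
We use Tate's argument. Let $L$ be the hyperplane bundle of $\bar M$. After a finite extension of $\C(B)$, the generic fiber has an origin for which $L$ is symmetric. So over a finite \'etale cover of a small enough $S$, the family $M$ becomes an abelian scheme with an isomorphism $[2]^*L\cong L^{\otimes4}$. Then $[2]^*\omega=4\omega+dd^cw$, where $w$ is a multiple of the logarithm of the norm of this isomorphism. This norm is a positive continuous semialgebraic function. By \L ojasiewicz's inequality \cite[Section 2.6]{BCR}, $w$ satisfies a bound of the stated form.

On each fiber $4\rho-[2]^*\rho-w$ is pluriharmonic, hence constant. Therefore $3\osc\rho\le\osc w$, and the lemma follows.
\end{proof}

Let $j\colon B^\circ\to B$ be the inclusion. We claim that $\Gamma=j_*(\Gamma|_{B^\circ})$. By the local invariant cycle theorem \cite[6.2.9]{BBD}, the map $R^{2n-1}f_*\mathbb Q\to j_*j^*R^{2n-1}f_*\mathbb Q$ is surjective. By the proof of Lemma \ref{lem_P}(3), a germ of $j_*(\Gamma|_{B^\circ})$ is thus of the form $P(c)$ with $c$ closed. So it extends to a section of $\VV$, and this section lies in $\Gamma$ by continuity.

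In particular, $\Gamma$ is algebraically constructible. Choose closed algebraic sets
\[
\bar B\setminus B=Z_{-1}\subset Z_0\subset\dots\subset Z_n=\bar B
\]
such that $\Gamma$ is locally constant on each $S_k=Z_k\setminus Z_{k-1}$, and $S_n$ is as in Lemma \ref{lem_tate}. For $k<n$, let $d_k$ be the sum of the squared Fubini--Study norms of homogeneous equations of $Z_k$ of a common degree. Scale it so that $\ell_k=-\log d_k\ge1$. The functions $-\ell_k$ are quasi-plurisubharmonic on the ambient projective space. Put $d_n=0$ and $\ell_n=+\infty$. Lemma \ref{lem_tate} gives $|\rho|\le C\ell_{n-1}$.

Take a semialgebraic triangulation of $\bar B$ in which the $Z_k$ are subcomplexes. For an open simplex $\sigma\subset B$, let $x_\sigma$ be the barycentric coordinate of its barycenter in the barycentric subdivision. The open stars $U_\sigma=\{x_\sigma>0\}$ cover $B$. If a sheaf is locally constant on open simplices, its sections on a star equal its stalk at the center, and its higher cohomology there vanishes \cite[Proposition 8.1.4]{KS}. So $K_\sigma=(\Lambda/\Gamma)(U_\sigma)$ is a compact torus acting on $M_{U_\sigma}$.

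Two stars meet only if one of the simplices is a face of the other, say $\sigma\le\sigma'$. In this case
\[
K_\sigma\subset K_{\sigma'}=(\Lambda/\Gamma)(U_\sigma\cap U_{\sigma'}),
\]
with equality if both simplices lie in the same stratum.

The $K_\sigma$-average of $\omega$ is a K\"ahler form $\omega_\sigma=\omega+dd^c\rho_\sigma$, where $\rho_\sigma$ has zero $K_\sigma$-average. Indeed, such a $\rho_\sigma$ exists locally over $B$ by repeated use of Lemma \ref{lem_circle}. It is unique, because pluriharmonic functions are constant on the fibers.

\begin{lemma}\label{lem_growth}
Over $U_\sigma$ one has $|\rho_\sigma|\le C(1+|\log x_\sigma|)$.
\end{lemma}
\begin{proof}
For $g\in K_\sigma$ put $u_g=\rho_\sigma-g^*\rho_\sigma$, so that $\omega+dd^cu_g=g^*\omega\ge0$. Over $S_n$ we have $u_g=\rho-g^*\rho$, because on each fiber both sides have the same $dd^c$ and zero mean. Hence $u_g\le2C\ell_{n-1}$.

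Work in a fixed finite atlas on a resolution of $\bar M$. The function $x_\sigma$ is continuous and semialgebraic, hence H\"older. So for suitable constants $c,N>0$, the ball of radius $r=c\,x_\sigma(b)^N$ around any point over $b$ lies over $U_\sigma$. The pullback of $-\ell_{n-1}$ is quasi-plurisubharmonic on a compact manifold. By convexity of mean values in $\log r$, the mean of $\ell_{n-1}$ over this ball is $O(1+|\log r|)$.

The submean inequality now gives $u_g\le C'(1+|\log x_\sigma|)$, uniformly in $g$. The same bound holds for $-u_g=g^*u_{g^{-1}}$. It remains to note that $\rho_\sigma=\int_{K_\sigma}u_g\,dg$.
\end{proof}

\subsection{Gluing along the strata}

\begin{proof}[Proof of Theorem \ref{thm_qp}]
Represent $\tau$ on the cover $\{U_\sigma\}$ by elements $\tau_{\sigma\sigma'}\in K_{\sigma'}$, $\sigma\le\sigma'$. Regard $\omega_\sigma$ as a form on the chart $M_{U_\sigma}$ of $M^\tau$. The gluing map preserves $\omega_{\sigma'}$. Hence in the chart of $\sigma$ we have
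\[
\omega_{\sigma'}-\omega_\sigma=dd^c(\rho_{\sigma'}-\rho_\sigma).
\]
The function $\rho_{\sigma'}-\rho_\sigma$ is the unique potential of this difference with zero $K_{\sigma'}$-average. These potentials therefore form a cocycle on $M^\tau$, and they vanish when $\sigma$ and $\sigma'$ lie in the same stratum.

Put $x_k=\sum_{\sigma\subset S_k}x_\sigma$. The forms $\omega_\sigma$, $\sigma\subset S_k$, define a K\"ahler form $\omega_k$ on $M^\tau$ over $\{x_k>0\}$. Splitting the cocycle by a partition of unity, we write $\omega_k=\theta+dd^cr_k$, where $\theta$ is a global form and the differences $r_l-r_k$ are the potentials above.

The function $x_k+d_k$ has no zeros outside $Z_{k-1}$. By \L ojasiewicz's inequality, $x_k+d_k\ge2d_{k-1}^A$ for some $A\ge1$ and all $k$. Thus $x_k\ge d_{k-1}^A$ on the set
\[
F_k=\{b\notin Z_{k-1}:\ \ell_k(b)\ge A\ell_{k-1}(b)\}.
\]
On a given fiber, $\rho_\sigma$ is the same for all $\sigma\subset S_k$ for which it is defined. So Lemma \ref{lem_growth} implies
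\begin{equation}\label{eq_rkl}
|r_l-r_k|\le C(\ell_{k-1}+\ell_{l-1})\quad\text{over }F_k\cap F_l .
\end{equation}

Let $O_k\subset F_k$ be the open set where $\ell_k>A\ell_{k-1}$. It contains $S_k$, so the $O_k$ cover $B$. Choose $A_n,\dots,A_0>C$ successively, so that
\[
A_k>C+1+A^n(A_l+C)\quad\text{for all }l>k,
\]
and put $\psi_k=r_k-A_k\ell_{k-1}$. For a large constant $C'$, each form $\theta+C'\pi^*\omega_B+dd^c\psi_k$ is K\"ahler over $O_k$.

Let $b\in B$ be a boundary point of $O_k$. We claim that there is an $l$ with $b\in O_l$ such that $\psi_l>\psi_k+1$ over the points of $O_k$ near $b$. If $b\in Z_{k-1}$, choose $l$ with $b\in S_l$. By \eqref{eq_rkl}, $\psi_l-\psi_k\ge(A_k-C)\ell_{k-1}-O(1)$, and this tends to infinity at $b$. Otherwise $\ell_k(b)=A\ell_{k-1}(b)$. Take the least $l>k$ with $\ell_l(b)>A\ell_{l-1}(b)$, which exists because $\ell_n=+\infty$. Then $b\in O_l$ and $\ell_{l-1}(b)\le A^n\ell_{k-1}(b)$. On the fiber over $b$, \eqref{eq_rkl} gives
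\[
\psi_l-\psi_k\ge\big(A_k-C-A^n(A_l+C)\big)\ell_{k-1}>1,
\]
and the claim follows by continuity.

Let $\psi$ be the regularized maximum \cite[Lemma I.5.18]{De}, with a small parameter, of those $\psi_k$ for which the base point lies in $O_k$. By the claim, $\psi$ is smooth on $M^\tau$. The form $\theta+C'\pi^*\omega_B+dd^c\psi$ is K\"ahler.
\end{proof}

\section{Non-K\"ahler degenerate twistor deformations}

Let $E=\C/\Z[\ii]$. We first note that non-unitary classes do occur.

\begin{example}
Let $B=\C^2\setminus\{0\}$ and $M=B\times E^2$, with $\Omega=\sum dy_i\wedge dz_i$. The sheaf $\Lambda$ is constant, so $H^1(B,\Lambda)=0$. By Theorem \ref{thm_unitary}, $M_\xi$ is non-K\"ahler for every $\xi\ne0$. The cocycle $d(z_1^{-1}z_2^{-1})$ on the standard cover gives a non-zero class. Since it is closed, this class is of the form $[\eta]$.
\end{example}

The next example is unitary. In it, a singular fiber forces any K\"ahler form to concentrate more and more along a certain real surface. In $M$ this surface is a complex curve, which allows such concentration. After the deformation it becomes totally real, which does not.

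\begin{theorem}\label{thm_counter}
There is a Lagrangian fibration $M\to B$, with $M$ a K\"ahler manifold of dimension $6$ and $B$ smooth, such that $M_{t[\kappa]}$ is non-K\"ahler for all $t\ne0$.
\end{theorem}
\begin{proof}
{\bf Step 1: the fibration.} Let
\[
B_0=E\times\{\Im s<0\}\times\{|x|<1\},
\]
with coordinates $(\zeta,s,x)$. For every $j\ge1$ cut $E$ into $4^j$ open squares of side $2^{-j}$. Enumerate all these squares as $Q_1,Q_2,\dots$, and write $j=j(k)$ for the index of the subdivision containing $Q_k$. Choose disjoint open intervals $I_k\subset(0,1)$. In $\C^3$, with coordinates $(z,s,x)$, consider the open sets
\begin{gather*}
T_k=\{(\zeta^2,s,x):\ 2^j\zeta\in(1,2)+\ii\,(0,1),\ \Re s\in I_k,\ \Im s>-1\},\\
B_1=\{|x|>2\}\cup\{\Im s>3\}\cup\bigcup_kT_k .
\end{gather*}
Glue $T_k\cap\{\Im s<0,\ |x|<1\}$ to $B_0$ by the translation in $(\zeta,\Re s)$ which takes the square to $Q_k$ and the midpoint of $I_k$ to $j$. The images are disjoint and locally finite in $B_0$. Their boundary points in $B_0$ correspond to points of $\C^3\setminus B_1$. So the result $B=B_0\cup B_1$ is a connected Hausdorff manifold.

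Let $S$ be the minimal resolution of $(\C\times E)/{\pm1}$, with coordinates $(\zeta,y)$, fibered over $\C$ by $z=\zeta^2$. Define $M$ over $B_1$ as the restriction of $S\times\C^2\times E^2$, and over $B_0$ as $B_0\times E^3$. The two parts are glued by the identity in the fiber coordinates $(y,y',y'')$. The symplectic form is
\[
\Omega=dy\wedge d\zeta+dy'\wedge ds+dy''\wedge dx .
\]

{\bf Step 2: $M$ is K\"ahler.} On $B_1$ put $u_1=\log|\zeta|^2+A(|x|^2+\Im s)$. On $B_0$ put $u_0=2A-\Re s\cdot\log4$, and extend $u_0$ to each $T_k$ as an affine function. On $T_k$ we have
\[
u_1-u_0=A(|x|^2+\Im s-2)+O(1),
\]
with an error independent of $k$ and $A$. For large $A$ we therefore get a plurisubharmonic function $u$ on $B$, equal to $u_0$ on $B_0$, to $\max(u_0,u_1)$ on each $T_k$, and to $u_1$ on $\{|x|>2\}\cup\{\Im s>3\}$.

Let $g$ be an even function on $E$, smooth away from the 2-torsion points $y_0$, such that $g-\log|y-y_0|^2$ is smooth near each $y_0$. Let $\omega_{\rm fl}$ be the standard flat form in the six coordinates. For small $\varepsilon>0$, outside the exceptional divisor,
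\[
\omega_{\rm fl}+\varepsilon\,dd^c\log(e^{g(y)}+e^u)\ge\tfrac12\omega_{\rm fl}.
\]
The surface $S$ is the quotient by $\pm1$ of the blow-up of $\C\times E$ at four points. Near the exceptional divisor, the left side extends smoothly to this double cover and is positive along the exceptional lines, so it is K\"ahler there. We obtain a closed current on $M$ with continuous strictly plurisubharmonic local potentials. By the Richberg--Varouchas smoothing theorem \cite{Va}, its class contains a K\"ahler form $\omega$.

{\bf Step 3: the deformation.} On the smooth fibers $\omega$ is cohomologous to $\omega_{\rm fl}$. So $\kappa$ is a constant multiple of $\bar\partial(\bar\zeta\,d\zeta+\bar s\,ds+\bar x\,dx)$, and the form in brackets is single-valued on $B_1$. After rescaling $t$, the manifold $M_t=M_{t[\kappa]}$ is thus described as follows. It equals $M$ over $B_1$. Every translation $(\zeta,s)\mapsto(\zeta+a,s+b)$ used to build $B$, including the periods of $\zeta$ in $B_0$, is now accompanied by $(y,y')\mapsto(y+t\bar a,y'+t\bar b)$. Hence
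\[
w=y-t\bar\zeta,\qquad w'=y'-t\bar s
\]
are well-defined $E$-valued functions over $B_0\cup\bigcup T_k$.

Suppose that $t\ne0$ and that $\alpha$ is a K\"ahler form on $M_t$. For $p\in B_0\cup\bigcup T_k$, let $E_p$ be the curve $w'=y''=0$ in the fiber over $p$, and put
\[
G(p)=\int_{E_p\cap\{|w|<1/4\}}\log\frac1{4|w|}\ \alpha .
\]
By Jensen's formula, $G(p)$ is a fixed multiple of the difference between the mean of a potential of $\alpha|_{E_p}$ on $\{|w|=1/4\}$ and its value at $w=0$. Below, $c,C>0$ denote constants independent of $j$ and $k$.

{\bf Step 4: a lower bound for $G$.} Work in the coordinates of $T_k$. Fix $\zeta$, and fix $s$ with $\Re s$ the midpoint of $I_k$ and $\Im s=-1/2$. Consider the holomorphic discs $\{|x|\le3\}$ in $M_t$ on which all other coordinates are constant.

Their areas are bounded by $C$. Indeed, move such a disc by increasing $\Im s$ to $4$. Its boundary sweeps out a cylinder which belongs to a fixed compact family of cylinders over $\{|x|=3\}$. The final disc belongs to a fixed compact family of discs over $\{\Im s=4\}$. Stokes' theorem gives the bound.

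As a function of $x$, $G$ has $dd^cG$ proportional to the mean of the restrictions of $\alpha$ to the discs with $|w|=1/4$, minus its restriction to the disc $w=0$. So the total variation of $dd^cG$ on $\{|x|\le3\}$ is bounded. It follows that the means of $G$ on the circles $|x|=3$ and $|x|=1/2$ differ by at most $C$.

Now let $|x|=3$. In the chart $(z,y/\zeta)$ of $S$, the discs $\{|y|\le|\zeta|\}\subset E_p$ belong to a compact family of embedded holomorphic discs, which includes discs in the exceptional curve at $z=0$. So their areas are at least $c$. On these discs $|w|\le C2^{-j}$, and hence $G\ge cj-C$ on the circle $|x|=3$.

Thus the mean of $G$ on $|x|=1/2$ is at least $cj-C$. Pass to the coordinates of $B_0$ and integrate over all squares of side $2^{-j}$. We find $x_j$ with $|x_j|=1/2$ such that
\begin{equation}\label{eq_lower}
\int_EG\big(\zeta,\ j-\tfrac{\ii}2,\ x_j\big)\,d{\rm Area}(\zeta)\ge cj-C .
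\end{equation}

{\bf Step 5: an upper bound for $G$.} Over $B_0$, fix $s$ and $x$ and impose $w'=y''=0$. This defines a complex torus
\[
Y=\C^2/\{(a,\ t\bar a+a'):\ a,a'\in\Z[\ii]\}
\]
with coordinates $(\zeta,y)$. These tori form a connected family. So $\alpha|_Y=\alpha_0+dd^c\phi$, where the constant form $\alpha_0$ does not depend on $(s,x)$. Average $\phi$ over the translations $(\zeta,y)\mapsto(\zeta+a,y+t\bar a)$, $a\in\C$. The result is a function $\phi_0(w)$ on $E$ with $\alpha_0+dd^c\phi_0\ge0$.

For $|h|=|t|$, the function $w$ maps the complex line $y=y_0+h\zeta$ onto a real line, and every real line arises in this way. Therefore the real Hessian of $\phi_0$ is bounded below by $-C$. Starting from a maximum point of $\phi_0$, we get $\osc\phi_0\le C$. By Jensen's formula, $\int_EG(\zeta,s,x)\,d{\rm Area}(\zeta)$ is then bounded independently of $(s,x)$. This contradicts \eqref{eq_lower} for large $j$.
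\end{proof}

\section{K\"ahler metrics on degenerate twistor deformations}

\subsection{The K\"ahler criterion}

\begin{theorem}\label{thm_criterion}
Let $\pi\colon M\to B$ be a Lagrangian fibration on a K\"ahler symplectic variety, and $\xi\in H^1(B,\VV)$.
\begin{enumerate}
\item All $M_{t\xi}$, $t\in\R$, are K\"ahler over every open $U\Subset B$ if and only if $\xi|_U$ is unitary for every such $U$.
\item If $\pi$ is a morphism of quasi-projective varieties, all $M_{t\xi}$, $t\in\R$, are K\"ahler if and only if $\xi$ is unitary.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose a connected open set $U'$ with $U\Subset U'\Subset B$. If $\xi|_{U'}$ is unitary, Theorem \ref{thm_unitary} gives a relative K\"ahler form on $M_{t\xi}$ over $U'$. Adding a multiple of $\pi^*\omega_B$ makes it K\"ahler over $U$.

Conversely, let $\alpha_t$ be K\"ahler forms on $M_{t\xi}$ over $U'$, with $\int_F\alpha_t^n=1$. The fibers, taken with positive multiplicities, form a continuous family of cycles. So every component of every fiber has volume between $0$ and $1$. The sheaf $R^{2n}\pi_*\R$ is constructible, so the restriction of its sections from $U'$ to $U$ has finite rank. Hence the sections $\vol(\alpha_t)|_U$ span a finite-dimensional space. They form a bounded subset of it, since finitely many evaluations on components separate its elements. By Lemma \ref{lem_delta}, a linear map takes this bounded set onto $\{t\bar\xi|_U:\ t\in\R\}$. Therefore $\bar\xi|_U=0$, which proves (1).

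In the quasi-projective case $H^0(B,R^{2n}\pi_*\R)$ is itself finite-dimensional, and the same argument works with $U=U'=B$. The other implication in (2) is Theorem \ref{thm_qp}.
\end{proof}

For the family with $t\in\C$, one applies the theorem to all complex multiples of $\xi$. The resulting condition is that both $\xi$ and $\ii\,\xi$ are unitary.

\subsection{Compact degenerate twistor deformations are locally isometric}

We can now prove Theorem \ref{intro_compact}, with control of the K\"ahler class.

\begin{theorem}\label{thm_compact}
Let $\pi\colon M\to B$ be a Lagrangian fibration on a compact symplectic variety with a K\"ahler form $\omega$. There are a K\"ahler form
\[
\omega_0=\omega+C\pi^*\omega_B+dd^c\rho
\]
and a finite open cover $\{V_i\}$ of $B$ with the following property. For every $\xi\in H^1(B,\VV)$, the space $M_\xi$ is glued from the $M_{V_i}$ by automorphisms preserving $\omega_0$ and $\Omega$. Thus $M_\xi$ has a K\"ahler form $\omega_\xi$ which is isomorphic to $\omega_0$ over each $V_i$.

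If $M$ is smooth, the hyperk\"ahler metrics in the classes $[\omega_\xi]$ have the same volume, and their diameter and curvature are bounded independently of $\xi$.
\end{theorem}
\begin{proof}
The space $H^1(B,\VV)$ is finite-dimensional. By Proposition \ref{prop_compact}, it has a real basis represented by cocycles $\lambda^1_{ij},\dots,\lambda^r_{ij}$ with values in $\Lambda$, on a finite cover $\{U_i\}$. Choose an open cover by sets $V_i\Subset U_i$. Apply Proposition \ref{prop_invariant} to the sections $\lambda_{ij}^k$ and the compact sets $\bar V_i\cap\bar V_j$, and add $C\pi^*\omega_B$ to obtain a K\"ahler form $\omega_0$. Every $M_\xi$ is glued by maps $\exp(\sum_ks_k\lambda^k_{ij})$ with $s_k\in\R$. These maps preserve $\omega_0$ and $\Omega$.

Now let $M$ be smooth. A partition of unity on $B$ shows that the volume of $\omega_\xi$ does not depend on $\xi$. The projections $M_\xi\to B$ are uniformly Lipschitz. By the Lebesgue number lemma there is an $r_0>0$ such that every $r_0$-ball in every $M_\xi$ is isomorphic, together with both forms, to a ball in $M$. Since the volume is fixed, the diameters of the $\omega_\xi$ are bounded. So are their Sobolev and Poincar\'e constants.

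Consider the Monge--Amp\`ere equation
\[
(\omega_\xi+dd^c\phi)^{2n}=c\,\Omega^n\wedge\bar\Omega^n .
\]
The constant $c$ and all local data are independent of $\xi$. Yau's a priori estimates \cite{Ya} therefore hold uniformly. The solutions $\omega_\xi+dd^c\phi$ are uniformly equivalent to $\omega_\xi$, with uniform bounds on all derivatives. They are Ricci-flat, so $\Omega$ is parallel and the metrics are hyperk\"ahler.
\end{proof}

\begin{remark}\label{rem_torsion}
Let $M$ be compact, and suppose that a positive multiple of $\tau$ has the form $\exp\xi$. By Proposition \ref{prop_compact}, $\bar\tau$ is a torsion element of a real vector space, so it is zero. By Theorem \ref{thm_unitary}, $M^\tau$ and $M$ carry K\"ahler metrics which are isometric locally over $B$. This strengthens the K\"ahlerness theorem of \cite{Ab} in the same way.
\end{remark}

\end{document}
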